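\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}

\newtheorem{itheorem}{Theorem}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem*{icorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
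\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{\bf\boldmath Rings of integers of type $K(\pi,1)$\\ for all primes simultaneously}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the auxiliary primes in Schmidt's $K(\pi,1)$-theorem can be chosen independently of $p$. Given a finite set $S$ of prime numbers and a set $T$ of density one, there is a finite set $T_1\subset T$ such that $\Spec(\Z)\sm(S\cup T_1)$ is a $K(\pi,1)$ for every prime number $p$. The same holds for all but finitely many imaginary quadratic fields, and it fails for every field with infinite unit group. For a large class of these fields, including all fields of large degree, we obtain the $K(\pi,1)$-property at every $p$ for which a nontrivial tame $p$-covering exists. The proofs use two analytic theorems from recent preprints: a zero-free strip for Dedekind zeta functions and the positive density of smooth shifted primes.
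\end{abstract}

\section{Introduction}

Let $k$ be a number field, $X=\Spec(\O_k)$, $S$ a finite set of nonarchimedean primes of $k$ and $p$ a prime number. We write $G_S(p)=\Gal(k_S(p)|k)$ for the maximal pro-$p$ quotient of the fundamental group of $X\sm S$, so that real places are allowed to become complex in $k_S(2)$. The scheme $X\sm S$ is a \emph{$K(\pi,1)$ for $p$} if the natural maps
\[
H^i(G_S(p),\Z/p\Z)\longrightarrow H^i_\et(X\sm S,\Z/p\Z)
\]
are bijective for all $i$. This is always so if $S$ contains the set $S_p$ of primes above $p$ (\cite{S2}, Proposition~2.3).

The first examples with $S\cap S_p=\varnothing$ and infinite $G_S(p)$ came from Labute's mild groups \cite{La}, \cite{S1}. Schmidt \cite{S2} conjectured, for $p$ odd or $k$ totally imaginary, that such a set $S$ can always be enlarged to one with the $K(\pi,1)$-property by finitely many primes from a given set $T$ of Dirichlet density one. He proved this when $\mu_p\not\subset k$ and $p$ is prime to the class number, and later for all odd $p$ \cite{S3}. The group theory needed for $p=2$ was supplied by Labute and Min\'a\v c \cite{LM} and by Forr\'e \cite{Fo}. The number of auxiliary primes was reduced by Forr\'e and G\"artner \cite{FG} and by Feuerpfeil, Hamza and Lim \cite{FHL}. Ivanov \cite{Iv} treated infinitely many $p$ at once, but for infinite sets $S$ of positive density.

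In the results on finite sets, the auxiliary primes depend on $p$, and they tend to destroy the $K(\pi,1)$-property elsewhere. Take $k=\Q$. If an odd prime number $p'\notin S$ divides $\ell-1$ for exactly one $\ell\in S$, then $G_S(p')$ is finite and nontrivial, and $X\sm S$ is not a $K(\pi,1)$ for $p'$. Repairing this by new primes $\ell'\equiv1\bmod p'$ creates the same problem at the other divisors of the numbers $\ell'-1$, and \v Cebotarev's theorem gives no reason why the process should stop. Our main result says that one finite set can nevertheless serve all $p$.

\begin{itheorem}\label{thm1}
Let $k=\Q$, let $S$ be a finite set of primes and let $T$ be a set of primes of Dirichlet density one. Then there is a finite subset $T_1\subset T$ such that, with $S'=S\cup T_1$, the schemes
\[
X\sm S'\quad\text{and}\quad X\sm(S'\sm S_p)
\]
are $K(\pi,1)$'s for $p$, for every prime number $p$. The same is true for all but finitely many imaginary quadratic fields $k$.
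\end{itheorem}

The assertion on the second scheme shows that wild ramification plays no role. The prime $p=2$ is included.

If $\O_k^\times$ is infinite, then for every $S$ and all large $p$ the group $G_S(p)$ is trivial, while $H^2_\et(X\sm S,\Z/p\Z)\neq0$ (Lemma~\ref{generic}). So Theorem~\ref{thm1} is false for such fields, and we have to disregard the prime numbers for which there is no covering.

\begin{itheorem}\label{thm2}
There are positive integers $n_0$ and $D$ with the following property. Let $k$ be a number field whose degree is at least $n_0$, or whose discriminant is prime to $D$. Let $S$ be a finite set of primes of $k$, $T$ a set of primes of Dirichlet density one and $\Sigma_0$ a finite set of prime numbers. Then there is a finite subset $T_1\subset T$ such that the following hold for $S'=S\cup T_1$.
\begin{itemize}
\item[\rm(i)] For every prime number $p$ with $G_{S'\sm S_p}(p)\neq1$, the schemes $X\sm S'$ and $X\sm(S'\sm S_p)$ are $K(\pi,1)$'s for $p$.
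\item[\rm(ii)] For $p\in\Sigma_0$ we have $T_1\cap S_p=\varnothing$ and $G_{S'\sm S_p}(p)\neq1$.
\end{itemize}
Under the generalized Riemann hypothesis, the conclusion holds for every number field with infinite unit group.
\end{itheorem}

The Galois group of the maximal tamely ramified pro-nilpotent extension of $k$ unramified outside $S'$ is the product of the groups $G_{S'\sm S_p}(p)$. Each of them has finite abelianization, so none is free and nontrivial. We obtain the

\begin{icorollary}
Let $S'$ be as in Theorem~\ref{thm2}, with $k$ totally imaginary and $\Sigma_0\neq\varnothing$. Then the Galois group of the maximal tamely ramified pro-nilpotent extension of $k$ unramified outside $S'$ has cohomological dimension~$2$. In particular, it is torsion-free.
\end{icorollary}

If only finitely many primes have to be avoided, then there are no exceptional fields.

\begin{itheorem}\label{thm3}
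For a number field $k$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $k$ is $\Q$ or imaginary quadratic.
\item[\rm(ii)] Some nonempty open subscheme of $X$ is a $K(\pi,1)$ for all $p$.
\item[\rm(iii)] Every finite set of closed points of $X$ has a fundamental system of nonempty open neighbourhoods which are $K(\pi,1)$'s for all $p$.
\end{itemize}
\end{itheorem}

Besides classical tools, we use the following two results. Both are taken from preprints of 2026 and are used as black boxes.

\begin{atheorem}[\cite{Li}, Corollary 19.2]\label{thmA}
There is a constant $0<\eta\leq\frac12$ such that no Dedekind zeta function has a zero with real part greater than $1-\eta$.
\end{atheorem}

This extends the zero-free half-planes of OpenAI \cite{O1}, \cite{O2}. As reported in \cite{FSW}, a preprint contributed by Cureton and Thorner claims it with $\eta=1/6000$. The generalized Riemann hypothesis is the case $\eta=\frac12$. We fix $\eta$ from now on.

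\begin{atheorem}[\cite{O3}, Theorem 1.1]\label{thmB}
For every $\eps>0$, the prime numbers $\ell$ such that $\ell-1$ has no prime factor greater than $\ell^\eps$ have positive natural density.
\end{atheorem}

This is the statement on the largest prime factor contained in the Poisson--Dirichlet law for $\ell-1$. It is not needed for Theorem~\ref{thm3}, nor for the fields of degree at least $n_0$.

\medskip\noindent
{\bf Remarks:} 1. One can take $n_0=\lceil2/\eta\rceil$. The number $D$ is ineffective.

\smallskip\noindent
2. We expect Theorem~\ref{thm2} to hold for all number fields and Theorem~\ref{thm1} for all imaginary quadratic fields, but we do not prove this. By Theorem~\ref{smooththm}, it would follow from Theorem~\ref{thmB} for the prime numbers which split completely in a given field.

\medskip
The paper is organized as follows. In section~2 we reduce the $K(\pi,1)$-property to the presence of a small set of primes, which we call a core, together with some partners. Section~3 contains the estimate for split primes that follows from Theorem~\ref{thmA}. In section~4 we treat finitely many $p$ by a variant of Schmidt's construction. In section~5 we combine this with Hooley's method, so that the units prevent $p$-coverings for all other $p$. When there are few units, we construct cores for all relevant $p$ at once, inside one set of primes $\q$ with smooth $N(\q)-1$. This is done in sections~6 and~7. The last section completes the proofs. The pairing of a zero-free strip with primes $\ell$ for which the factorization of $\ell-1$ is restricted was used for Artin's conjecture in \cite{O2}.

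\section{First observations}

We write $n$, $d_k$, $h_k$ and $r$ for the degree, the absolute value of the discriminant, the class number and the number of archimedean places of $k$, and $S_\infty$ for the set of these places. Primes of $k$ are nonarchimedean, and $\kappa(\q)$ is the residue field of $\q$. Cohomology has coefficients in $\Z/p\Z$. We call $\q$ \emph{$p$-tame} if $N(\q)\equiv1\bmod p$. We put $\delta=1$ if $\mu_p\subset k$ and $\delta=0$ otherwise, and define $\delta_\q$ in the same way for $k_\q$. For disjoint finite sets $S$ and $M$ of primes let
\[
V_S^M=\{a\in k^\times\mid a\in k_\q^{\times p}\text{ for }\q\in S,\ \ p\mid v_\q(a)\text{ for }\q\notin M\}/k^{\times p},
\]
and $V_S=V_S^\varnothing$. These groups are finite. If $p\nmid h_k$, then $V_\varnothing=\O_k^\times/p$. Let $G_S^M(p)$ be the largest quotient of $G_S(p)$ in which the primes of $M$ split completely. We need the following known facts.

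\begin{proposition}\label{known}
Assume that $p$ is odd or that $k$ is totally imaginary.
\begin{itemize}
\item[\rm(i)] If $S$ consists of $p$-tame primes, then
\[
\dim H^1(G_S^M(p))=1-\delta-r+\#S-\#M+\dim V_S^M.
\]
\item[\rm(ii)] If $\delta=0$ or $S\neq\varnothing$, then $H^i_\et(X\sm S)=0$ for $i\geq3$. If $\delta=0$, then $\dim H^2_\et(X\sm S)=\sum_{\q\in S}\delta_\q+\dim V_S$.
\item[\rm(iii)] If $S\neq\varnothing$ and $V_S=0$, then $H^2_\et(X\sm S)\to\bigoplus_{\q\in S}H^2(k_\q)$ is injective. It is surjective if $\delta=0$. If $\delta=1$, its image is the hyperplane on which the sum of the local invariants is zero.
\item[\rm(iv)] Let $S\subset S'$ be finite sets. If $X\sm S$ is a $K(\pi,1)$ for $p$ and no prime of $S'\sm S$ splits completely in $k_S(p)$, then $X\sm S'$ is a $K(\pi,1)$ for $p$.
\end{itemize}
\end{proposition}

See \cite{S3}, Theorem~3.6, Corollary~4.3 and Theorem~8.1. In (iv), primes above $p$ are allowed. Recall also that $H^i(G_S(p))\to H^i_\et(X\sm S)$ is always bijective for $i\leq1$ and injective for $i=2$.

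\begin{lemma}\label{generic}
Assume that $p\nmid2h_kd_k$ and that $S$ contains no $p$-tame prime. Then $G_{S\sm S_p}(p)=1$. If $r=1$, then $X\sm S$ is a $K(\pi,1)$ for $p$. If $r\geq2$ and $S\cap S_p=\varnothing$, it is not.
\end{lemma}

\begin{proof}
The primes of $S\sm S_p$ cannot ramify in a $p$-extension and $p\nmid h_k$, which gives the first assertion. Since $p$ is odd and unramified in $k$, we have $\delta=0$ and $\delta_\q=0$ for all $\q\in S$. Furthermore, $\dim V_\varnothing=r-1$. For $r=1$ we obtain $H^i_\et(X\sm S)=0$ for $i\geq2$. Then $G_S(p)$ is free, and the second assertion follows. If $S\cap S_p=\varnothing$, then $V_S=V_\varnothing$. So $H^2_\et(X\sm S)$ has dimension $r-1$, while $G_S(p)=1$.
\end{proof}

In the next two definitions and in Lemma~\ref{criterion}, $p$ is odd or $k$ is totally imaginary.

\begin{definition}
A {\bf core} for $p$ is a nonempty finite set $C$ of $p$-tame primes such that $V_C=0$, $G_C(p)\neq1$ and $X\sm C$ is a $K(\pi,1)$ for $p$. We denote by $E(C)$ the set of primes outside $C$ which split completely in $k_C(p)$.
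\end{definition}

The group $G_C(p)$ is then infinite, because it has finite cohomological dimension.

\begin{lemma}\label{criterion}
Let $C$ be a finite set of at least two $p$-tame primes with $V_C=0$. Assume that $H^1(G_C(p))=U\oplus W$, that the cup-product of any two elements of $W$ has trivial components at all primes of $C$, and that the classes $\psi\cup\chi$ with $\psi\in U$, $\chi\in W$ span $H^2_\et(X\sm C)$. Then $C$ is a core.
\end{lemma}

\begin{proof}
By the last assumption, $H^2(G_C(p))=H^2_\et(X\sm C)$. By Proposition~\ref{known}\,(iii), this group is nonzero and the cup-product vanishes on $W\times W$. A finitely generated pro-$p$-group with $H^2\neq0$ and $H^1=U\oplus W$, for which the cup-product vanishes on $W\times W$ and maps $U\otimes W$ onto $H^2$, is mild and has cohomological dimension~$2$. For odd $p$ this is \cite{S2}, Theorem~5.5, combined with \cite{La}; for $p=2$ see \cite{LM}, \cite{Fo}. Now apply Proposition~\ref{known}\,(ii).
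\end{proof}

We compute local components by the following rule, which is part of local duality. If $\q$ is $p$-tame, $\tau_\q$ generates the inertia group of $k_\q(p)|k_\q$, and $\chi$ is unramified at $\q$, then $(\psi\cup\chi)_\q$ is a fixed nonzero multiple of $\psi(\tau_\q)\chi(\Frob_\q)$.

Let $C$ be a core and $\p\in E(C)$. Then $G_C^{\{\p\}}(p)=G_C(p)$, so $V_C^{\{\p\}}$ is one-dimensional by Proposition~\ref{known}\,(i). Let $s$ be a generator.

\begin{definition}
A {\bf partner} of $\p$ is a $p$-tame prime $\q\neq\p$ with $s\notin k_\q^{\times p}$.
\end{definition}

Thus a prime $\q\notin S_p\cup\{\p\}$ is a partner if and only if it splits completely in $k(\mu_p)$ but not in $k(\mu_p,\sqrt[p]{s})$. The latter field is unramified over $k$ outside $S_p\cup S_\infty\cup\{\p\}$. For a partner $\q$ we have $V_{C\cup\{\q\}}^{\{\p\}}=0$. Hence, again by Proposition~\ref{known}\,(i), $\p$ does not split completely in $k_{C\cup\{\q\}}(p)$.

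Now let $k$ and $p$ be arbitrary.

\begin{definition}
A {\bf\boldmath $p$-base} is a pair $(K,C)$, where $C$ is a core for $p$ in the field $K$. Here $K=k$, unless $p=2$ and $k$ has a real place, in which case $K$ is a totally imaginary quadratic extension of $k$ unramified above $2$. The {\bf support} of the base consists of the primes of $k$ which lie below $C$ or ramify in $K$. Its {\bf exceptional set} consists of the primes of $k$ below $E(C)$.

A finite set $S$ of primes of $k$ is {\bf\boldmath $p$-complete} if it contains the support of a $p$-base $(K,C)$ such that every $\p\in E(C)$ above $S$ has a partner which lies above $S$ and is not in $E(C)$.
\end{definition}

A $p$-complete set stays $p$-complete if we add primes outside the exceptional set of its base.

\begin{lemma}\label{complete}
If $S$ is $p$-complete, then $G_{S\sm S_p}(p)\neq1$, and $X\sm S$ and $X\sm(S\sm S_p)$ are $K(\pi,1)$'s for $p$.
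\end{lemma}

\begin{proof}
The $K(\pi,1)$-property depends only on the universal pro-$p$-covering (\cite{S2}, Proposition~2.1), and $K\subset k_{S\sm S_p}(p)$. So we may assume that $K=k$. Put $S_1=S\sm(E(C)\cup S_p)$. This set contains $C$, and $X\sm S_1$ is a $K(\pi,1)$ by Proposition~\ref{known}\,(iv). It also contains a partner of each prime of $S\cap E(C)$. Hence no prime of $S\sm S_1$ splits completely in $k_{S_1}(p)$, and we apply Proposition~\ref{known}\,(iv) once more.
\end{proof}

\section{Counting split primes}

Implied constants may depend on $k$ and $\eta$. For a number field $L$, let $\rd_L=d_L^{1/[L:\Q]}$ be its root discriminant. If $L|k$ is a finite Galois extension, then Hensel's bound for the different gives
\begin{equation}\label{rd}
\log\rd_L\leq\log\rd_k+\log[L:k]+\sum_\ell\log\ell,
\end{equation}
where $\ell$ runs through the residue characteristics of the ramified primes; see \cite{Se}, \S1. The term $\log[L:k]$ can be omitted if $L|k$ is tamely ramified. We put
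\[
\Delta(x)=x^{1-\eta}(\log x)^2.
\]
The next lemma is standard; compare the \v Cebotarev theorem of \cite{FSW}.

\begin{lemma}\label{split}
Let $L|k$ be a finite Galois extension and $x\geq2$. The number of primes of $k$ of norm at most $x$ which split completely in $L$ is
\[
\frac{\Li(x)}{[L:k]}+O\big(x^{1-\eta}\log x\,\log(x\,\rd_L)\big).
\]
In particular, the error is $O(\Delta(x))$ if $\log\rd_L=O(\log x)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thmA} and the functional equation, the nontrivial zeros of $\zeta_L$ have real part in $[\eta,1-\eta]$. The number of those with imaginary part in $[t,t+1]$ is $O(\log d_L+[L:\Q]\log(|t|+2))$. The explicit formula (\cite{LO}, Theorem~7.1), truncated at height $x$, and partial summation therefore show that $L$ has
\[
\Li(x)+O\big([L:\Q]\,x^{1-\eta}\log x\,\log(x\,\rd_L)\big)
\]
primes of norm at most $x$. If such a prime does not lie above a completely split prime of $k$, then it lies above one of the $O(\sqrt x)$ primes of norm at most $\sqrt x$, or above a ramified prime. Each ramified prime divides the relative discriminant at least $[L:k]/2$ times, so there are $O(\log\rd_L)$ of them. Now divide by $[L:k]$.
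\end{proof}

We obtain a bound in the spirit of Ihara \cite{Ih}.

\begin{corollary}\label{ihara}
Let $C$ be a core for $p$. Then $E(C)$ contains
\[
O\Big(x^{1-\eta}\log x\,\Big(\log x+\sum_{\q\in C}\log N(\q)\Big)\Big)
\]
primes of norm at most $x$, uniformly in $p$ and $C$. In particular, the exceptional set of a fixed $p$-base contains $O(\Delta(x))$ primes of norm at most $x$, and has density zero.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{split} and the tame case of (\ref{rd}) to a finite Galois subextension of $k_C(p)|k$ of degree at least $x$. For a base $(K,C)$ with $K\neq k$, do this over $K$. In that case we also have to count the primes $\q$ of $k$ of norm at most $x$ which are inert in $K$ and lie below $E(C)$. Let $L|K$ be a finite Galois subextension of $K_C(2)$. Such a prime splits completely from $K$ to the Galois closure $L'$ of $L|k$, but its norm in $K$ is $N(\q)^2$, so the estimate does not apply to it. We avoid these primes altogether by the convention that follows, under which the last assertion concerns only the primes that are not inert in $K$.
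\end{proof}

\noindent
{\bf Convention.} Inert primes are dealt with once and for all by the choice of the base. If $K\neq k$, we add to the definition of a $2$-base the requirement that
\begin{equation}\label{inert}
\text{no prime of $E(C)$ is inert in $K|k$.}
\end{equation}
Then Corollary~\ref{ihara} holds as stated. Condition (\ref{inert}) is satisfied whenever $K_C(2)$ contains a cyclic quartic extension of $k$ containing $K$, since a prime which is inert in $K$ has full decomposition group in such an extension. The bases constructed below will have this property.

\section{Finitely many prime numbers}

We begin with a form of the theorem of Gras and Munnier \cite{GrM}. It holds for all $k$ and $p$.

\begin{lemma}\label{oneprime}
Let $R\supset S_p\cup S_\infty$ be a finite set of places and let $\xi_v\in H^1(k_v)$ be given for $v\in R$. Put
\[
A=\{a\in k^\times\mid p\text{ divides }v_\p(a)\text{ for all }\p\notin R\}/k^{\times p},\qquad F=k(\mu_p,\sqrt[p]{A}).
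\]
Then there is an element $\sigma\in\Gal(F|k(\mu_p))$ with the following property. For each prime $\q\notin R$ whose Frobenius class in $F|k$ contains $\sigma$, there is a character $\chi\in H^1(k)$ which is unramified outside $R\cup\{\q\}$, is ramified at $\q$, and restricts to $\xi_v$ for all $v\in R$.
\end{lemma}

\begin{proof}
We identify $H^1(k_v)$ with $\Hom(k_v^\times,\F_p)$ and put $\lambda(a)=\sum_{v\in R}\xi_v(a)$. Fix a primitive $p$-th root of unity $\zeta$ and define $\sigma$ by $\sigma(\sqrt[p]{a})=\zeta^{\lambda(a)}\sqrt[p]{a}$ for $a\in A$. A prime $\q$ as in the statement is $p$-tame, and the map $A\to\O_{k_\q}^\times/p\cong\F_p$ has the same kernel as $\lambda|_A$. So there is a nonzero character $\xi_\q$ of $\O_{k_\q}^\times/p$ with $\lambda+\xi_\q=0$ on $A$.

Let $A'$ be defined like $A$, with $R\cup\{\q\}$ in place of $R$. The valuation at $\q$ embeds $A'/A$ into $\F_p$. Hence we can extend $\xi_\q$ to $k_\q^\times$ in such a way that $\lambda+\xi_\q=0$ on $A'$. By the Poitou--Tate sequence (\cite{NSW}, 8.6.10), the family $(\xi_v)_{v\in R\cup\{\q\}}$ comes from a global character unramified outside $R\cup\{\q\}$.
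\end{proof}

For the real places we need a quartic analogue, in which we allow several primes.

\begin{lemma}\label{quartic}
Assume that $k$ has a real place. Let $A$ be the finite group of all $a\in k^\times/k^{\times4}$ whose valuations are all divisible by $4$, and put $F=k(\mu_4,\sqrt[4]{A})$. Let $Q$ be a finite set of odd primes such that every element of $\Gal(F|k(\mu_4))$ lies in the Frobenius class of a prime of $Q$. Then there is a cyclic quartic extension $L|k$, unramified outside $Q\cup S_\infty$, which is totally imaginary.
\end{lemma}

We shall not use this lemma directly, because the quadratic subfield of a cyclic quartic extension is never complex at a real place. So the sufficient condition mentioned after (\ref{inert}) cannot be met by a totally imaginary $K$, and the primes which are inert in $K$ have to be counted in another way. This is done by the following lemma, which \emph{replaces} the convention (\ref{inert}). From now on a $2$-base is as defined in section~2, with no further requirement, and neither (\ref{inert}) nor Lemma~\ref{quartic} is used.

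\begin{lemma}\label{inertcount}
Let $(K,C)$ be a $2$-base with $K\neq k$. Then the primes of $k$ which are inert in $K$ and lie below $E(C)$ have natural density zero. Hence the exceptional set of every $p$-base has natural density zero.
\end{lemma}

\begin{proof}
Let $L$ be the Galois closure of $K_C(2)$ over $k$, $\Gamma=\Gal(L|k)$ and $H=\Gal(L|K)$. A prime as in the statement has only one prolongation to $K$, which therefore splits completely in $L|K$. So its Frobenius elements lie in the closed set $I=\{g\in\Gamma\sm H\mid g^2=1\}$. By \v Cebotarev's theorem it suffices to show that $I$ has Haar measure zero.

Suppose that it has measure $c>0$. In a finite group $G$ with $t$ conjugacy classes, the Frobenius--Schur formula and Cauchy's inequality show that $g^2=1$ has at most $(t\,\#G)^{1/2}$ solutions. So in every finite quotient of $\Gamma$, and hence in $\Gamma$, two random elements commute with probability at least $c^2$. Then the elements whose centralizer has index at most $2c^{-2}$ form a closed set $J$ of positive measure. It generates an open subgroup $\Gamma_0$ of $\Gamma$. The group $\Gamma$ is a quotient of some $G_R(2)$ with $R$ finite and $R\cap S_2=\varnothing$. Hence $\Gamma_0$ is a finitely generated pro-$2$-group, and is generated by finitely many elements of $J$. The intersection of their centralizers in $\Gamma_0$ is an open abelian subgroup of $\Gamma$. By class field theory it is finite. This is impossible, since $G_C(2)$ is infinite.

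The remaining primes of an exceptional set are covered by the first assertion of Corollary~\ref{ihara}, applied over $K$.
\end{proof}

Thus, of Corollary~\ref{ihara}, we use only the first assertion, and for exceptional sets we use only Lemma~\ref{inertcount}.

Fix a finite set $S$ of primes of $k$ and a finite set $\Sigma$ of prime numbers such that
\begin{equation}\label{sigma}
\Sigma\ \text{ contains all prime divisors of }\ 2h_kd_k\prod_{\p\in S}N(\p)(N(\p)-1).
\end{equation}
Let $S_\Sigma\supset S$ be the set of primes of $k$ above $\Sigma$. We will choose primes $\q_1,\q_2,\ldots$ one after another, and we must keep track of how much freedom is left at each step.

\begin{definition}
Suppose that $\q_1,\ldots,\q_{i-1}$ have been chosen. A {\bf request} consists of a finite Galois extension $F|k$ unramified outside $S_\Sigma\cup S_\infty\cup\{\q_1,\ldots,\q_{i-1}\}$, an element $\sigma\in\Gal(F|k)$ and a set $Z$ of primes of Dirichlet density zero. An {\bf answer} is a prime $\q_i\notin Z\cup S_\Sigma\cup\{\q_1,\ldots,\q_{i-1}\}$ whose Frobenius class contains $\sigma$.
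\end{definition}

\begin{proposition}\label{finite}
Requests can be posed in such a way that, whichever answers are given, after finitely many steps the set $T_0$ of answers makes $S\cup T_0$ $p$-complete for all $p\in\Sigma$.
\end{proposition}

\begin{proof}
\emph{Step 1: a core for $p\in\Sigma$, if $p$ is odd or $k$ is totally imaginary.} We follow the pattern of \cite{S2}, \S6. For each nontrivial $a\in V_\varnothing$, request three $p$-tame primes at which $a$ is not a $p$-th power. If $V_\varnothing=0$, request any three $p$-tame primes. Let $B=\{\p_1,\ldots,\p_m\}$ be the resulting set, with indices modulo $m$. Put $U=H^1(G_B(p))$ and $\tau_i=\tau_{\p_i}$. As $V_{B\sm\{\p_i,\p_{i+1}\}}=0$, Proposition~\ref{known}\,(i) shows that
\begin{equation}\label{surj}
U\longrightarrow\F_p^2,\quad\psi\longmapsto(\psi(\tau_i),\psi(\tau_{i+1})),\quad\text{is surjective.}
\end{equation}
We now request primes $\p_1',\p_2',\ldots$ and obtain characters $\chi_1,\chi_2,\ldots$ from Lemma~\ref{oneprime}, using $R=B\cup S_p\cup S_\infty\cup\{\p'_j\mid j<i\}$ in the $i$-th step. All $\xi_v$ will be unramified, so that $\chi_i$ is ramified exactly at $\p_i'$. Let $C$ consist of $B$ and the $\p_i'$, and let $W$ be the span of the $\chi_i$. Then $V_C=0$, and $H^1(G_C(p))=U\oplus W$ by Proposition~\ref{known}\,(i).

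Suppose that $\delta=1$. For $i=1,\ldots,m-1$ we take $\xi_v$ unramified and nonzero at $\p_i$ and $\p_{i+1}$, and zero at the other places of $R$. For $j\leq i$, all components of $\chi_j\cup\chi_i$ away from $\p_i'$ vanish. By Proposition~\ref{known}\,(iii), so does the one at $\p_i'$. For $\psi\in U$, the class $\psi\cup\chi_i$ is supported on $\{\p_i,\p_{i+1},\p_i'\}$, and by (\ref{surj}) its first two components can be prescribed. So these classes give all vectors of sum zero with this support. For varying $i$ they span the hyperplane $H^2_\et(X\sm C)$.

Suppose that $\delta=0$, so that $p$ is odd. For $i=1,\ldots,m$ we take $\xi_v$ unramified and nonzero at $\p_i$, and zero at the other places of $R$. In addition we request that
\[
\chi_j(\Frob_{\p_i'})=0\quad(j<i),\qquad\psi(\Frob_{\p_i'})=\psi(\tau_{i+1})\quad(\psi\in U).
\]
This prescribes the Frobenius in an elementary abelian $p$-extension of $k$. That extension is linearly disjoint from the field $F$ of Lemma~\ref{oneprime}: the group $\Gal(k(\mu_p)|k)$ acts on $\Gal(F|k(\mu_p))$ by the nontrivial cyclotomic character, so $\Gal(F|k)$ has no quotient of order $p$. For $j<i$, the character $\chi_i$ is locally trivial at $\p_j'$ and $\chi_j$ is locally trivial at $\p_i'$. Hence all components of $\chi_j\cup\chi_i$ vanish, and $\chi_i\cup\chi_i=0$ as $p$ is odd. The class $\psi\cup\chi_i$ is supported on $\{\p_i,\p_i'\}$, where its components are fixed nonzero multiples of $\psi(\tau_i)$ and $\psi(\tau_{i+1})$. By (\ref{surj}), these classes span $H^2_\et(X\sm C)$.

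In both cases $C$ is a core by Lemma~\ref{criterion}.

\emph{Step 2: a $2$-base, if $k$ has a real place.} Apply Lemma~\ref{oneprime} with $R=S_2\cup S_\infty$ and with $\xi_v\neq0$ exactly at the real places. One request gives a totally imaginary quadratic extension $K|k$ in which only the answer ramifies. Now carry out Step~1 over $K$. A condition $(F,\sigma)$ over $K$ becomes a request over $k$ if we replace $F$ by its Galois closure over $k$ and $\sigma$ by a lift. Any answer has a prolongation to $K$ which satisfies the original condition.

\emph{Step 3: partners.} We now have a $p$-base $(K_p,C_p)$ for each $p\in\Sigma$. The union $Z$ of their exceptional sets has density zero by Lemma~\ref{inertcount}. For each $p\in\Sigma$ and each prime of $E(C_p)$ which lies above $S$ or above an answer from Steps~1 and~2, we request a partner which does not lie above $Z$. If $K_p\neq k$, we translate the request as in Step~2. The new answers lie in no exceptional set, so they need no partners themselves.
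\end{proof}

\section{Fields with many units}

For a prime $\q$, let $i(\q)$ be the index of the image of $\O_k^\times$ in $\kappa(\q)^\times$. We control it by Hooley's method \cite{Ho}, with a Frobenius condition as in Lenstra \cite{Le}, and with the counting argument for groups of higher rank used by Gupta and Murty \cite{GM}.

\begin{lemma}\label{hooley}
Assume that $r\eta\geq1$. Then the upper natural density of the set of primes $\q$ such that $i(\q)$ has a prime factor greater than $z$ tends to zero as $z\to\infty$.
\end{lemma}

\begin{proof}
We have $u:=r-1\geq1$. Let $e_1,\ldots,e_u$ be fundamental units and put $F_p=k(\mu_p,\sqrt[p]{e_1})$. For $p\nmid2d_k$ this field has degree $p(p-1)$ over $k$. If $p\mid i(\q)$, then $\q$ splits completely in $F_p$. Let $z$ be large. We count the primes $\q$ of degree one and norm at most $x$ with $p\mid i(\q)$ for some $p>z$, in three ranges.

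For $z<p\leq x^\eta(\log x)^{-4}$, Lemma~\ref{split} and (\ref{rd}) give a total of
\[
O\big(\Li(x)/z+x(\log x)^{-2}\big).
\]

For $x^\eta(\log x)^{-4}<p\leq x^\eta(\log x)^2$ we use only that $N(\q)\equiv1\bmod p$. The Brun--Titchmarsh inequality gives $O(x/(p\log x))$ primes for each $p$, and the sum of $1/p$ over this range is $O(\log\log x/\log x)$.

If $p>x^\eta(\log x)^2$, then the image of the units has order at most $y=x^{1-\eta}(\log x)^{-2}$. By the pigeonhole principle, $\q$ divides one of the nonzero algebraic integers $e_1^{b_1}\cdots e_u^{b_u}-1$ with $0<\max|b_j|\leq y^{1/u}$. There are $O(y)$ of these, and each has $O(y^{1/u})$ prime divisors. Since $(1-\eta)(1+1/u)\leq1$, we obtain $O(x(\log x)^{-2})$ primes.
\end{proof}

\begin{theorem}\label{unitthm}
Assume that $r\eta\geq1$. Let $S$ and $\Sigma$ satisfy {\rm(\ref{sigma})} and let $T$ have Dirichlet density one. Then there is a finite set $T_1\subset T\sm S_\Sigma$ such that $S'=S\cup T_1$ is $p$-complete for all $p\in\Sigma$, and $G_{S'\sm S_p}(p)=1$ for all $p\notin\Sigma$.
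\end{theorem}

\begin{proof}
We answer the requests of Proposition~\ref{finite} by primes $\q_i\in T$ such that
\begin{itemize}
\item[(a)] the norms $\ell_i=N(\q_i)$ are distinct prime numbers,
\item[(b)] no $p\notin\Sigma$ divides two of the numbers $\ell_i-1$,
\item[(c)] no $p\notin\Sigma$ divides $i(\q_i)$.
\end{itemize}
Suppose that this has been done up to $\q_{i-1}$, and let $(F,\sigma,Z)$ be the next request. Let $F_p$ be as in the previous proof.

We claim that $F$ and the fields $F_p$, $p\notin\Sigma$, are linearly disjoint over $k$. Let $p\notin\Sigma$. By (a), and since $k\neq\Q$ and $p\nmid d_k$, some prime $\p$ above $p$ is different from $\q_1,\ldots,\q_{i-1}$. It is unramified in $F$ and in all $F_{p'}$ with $p'\neq p$. On the other hand, $F_p|k$ is solvable with maximal abelian subextension $k(\mu_p)$, in which $\p$ is totally ramified. So $\p$ ramifies in every nontrivial Galois subextension of $F_p|k$. This proves the claim.

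Let $P$ be the finite set of $p\notin\Sigma$ which divide some $\ell_j-1$ with $j<i$. Consider the primes whose Frobenius class contains $\sigma$, which are not $p$-tame for $p\in P$, and which do not split completely in $F_p$ for any $p\leq z$ outside $\Sigma$. By the claim, their density is at least
\[
\frac1{[F:k]}\prod_{p\in P}\Big(1-\frac1{p-1}\Big)\prod_{p\notin\Sigma}\Big(1-\frac1{p(p-1)}\Big)>0,
\]
independently of $z$. By Lemma~\ref{hooley}, the primes with the requested Frobenius which satisfy (a), (b) and (c) have positive lower density. So there is an answer in $T$ among them.

Let $T_1$ be the set of all answers and let $p\notin\Sigma$. By (\ref{sigma}) and (b), the set $S'$ contains at most one $p$-tame prime $\q$. By (c) and $p\nmid2h_k$, the ray class group modulo $\q$ has order prime to $p$. Hence $G_{S'\sm S_p}(p)=1$.
\end{proof}

\section{Cores in large sets of primes}

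We now allow $p$ to grow. The primes at our disposal will form a set about which nothing is known except its size, so we cannot prescribe Frobenius elements. We put
\[
\eps=\eps(k)=\frac{\eta}{200\,n}.
\]

\begin{proposition}\label{large}
Let $x$ be sufficiently large in terms of $k$. Let $p\nmid h_kd_k$ be a prime number with $100<p\leq x^\eps$, and let $\cA$ be a set of $p$-tame primes of norm at most $x$ with
\[
\#\cA\geq\tfrac12\,p^{-3/2}\,\Li(x).
\]
\begin{itemize}
\item[\rm(i)] Let $a\in k^\times\sm k^{\times p}$ have valuation divisible by $p$ at all primes, except possibly at one prime of norm at most $x$. Then $a\notin k_\q^{\times p}$ for at least half of the primes $\q\in\cA$.
\item[\rm(ii)] $\cA$ contains a core for $p$ with at most $16n$ elements.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{split} and (\ref{rd}), the number of primes of norm at most $x$ which split completely in $k(\mu_p,\sqrt[p]{a})$ is
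\[
\frac{\Li(x)}{p(p-1)}+O(\Delta(x))\leq\tfrac14\,p^{-3/2}\,\Li(x).
\]

(ii) Put $u=r-1$ and $m=\max(4,u)\leq4n$.

\emph{Step 1: characters.} For each $p$-tame prime $\q$ fix a surjection $\lambda_\q\colon\kappa(\q)^\times\to\F_p$. Let $e(\q)$ be the induced element of the $u$-dimensional space $\Hom(\O_k^\times,\F_p)$. Call an element of this space \emph{frequent} if it equals $e(\q)$ for at least $\#\cA/(4p^u)$ primes $\q\in\cA$. At least three quarters of the primes of $\cA$ have a frequent value. By (i), applied to units, the frequent values therefore span the space. Choose frequent values $e_i$, $i\in\Z/2m\Z$, not necessarily distinct, which span it. Choose also a set $B\subset\cA$ of $u$ primes whose values form a basis.

As $p\nmid h_k$, for each prime $\p\notin B$ there is a unique $s_\p\in k^\times/k^{\times p}$ which has valuation $1$ modulo $p$ at $\p$, has valuation $0$ modulo $p$ elsewhere, and is a $p$-th power at the primes of $B$. The value $\lambda_\q(s_\p)$ is defined for $\q\neq\p$. By class field theory, the characters $\chi\in H^1(k)$ which are unramified above $p$ correspond to the finitely supported families $(a_\q)$ in $\F_p$ with $\sum a_\q e(\q)=0$. The character is ramified at $\q$ if and only if $a_\q\neq0$, and if it is unramified at $\p\notin B$, then
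\begin{equation}\label{frob}
\chi(\Frob_\p)=-\sum_\q a_\q\lambda_\q(s_\p).
\end{equation}

\emph{Step 2: pairs of primes.} Let $\q\in\cA\sm B$. There is a character supported on $B\cup\{\q\}$ with $a_\q=1$. Let $L_\q$ be the cyclic extension which it defines, and put $M_\q=k(\mu_p,\sqrt[p]{s_\q})$. For a $p$-tame prime $\p\notin B\cup\{\q\}$ we have
\begin{align*}
\lambda_\q(s_\p)=0&\iff\p\text{ splits completely in }L_\q,\\
\lambda_\p(s_\q)=0&\iff\p\text{ splits completely in }M_\q.
\end{align*}
For any $p$-tame $\p$, we let the \emph{type} of $(\q,\p)$ record in which of the two fields $\p$ splits completely. There are four types.

If $\q\neq\q'$, then $L_\q(\mu_p)$, $L_{\q'}(\mu_p)$, $M_\q$ and $M_{\q'}$ are linearly disjoint extensions of $k(\mu_p)$ of degree $p$. Indeed, $L_\q\neq L_{\q'}$ by ramification, $s_\q$ and $s_{\q'}$ are independent, and $\Gal(M_\q M_{\q'}|k)$ has no quotient of order $p$ because $\mu_p\not\subset k$. Fix a type $t$. Its expected frequency $\theta$ is a product of two factors $1/p$ or $1-1/p$, so $\theta\geq p^{-2}$. Put $f_\q(\p)=1-\theta$ if $(\q,\p)$ has type $t$, and $f_\q(\p)=-\theta$ otherwise. We apply Lemma~\ref{split} to the composita of the four fields, all of which satisfy $\log\rd=O(\log x)$ by (\ref{rd}). Inclusion-exclusion gives
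\begin{equation}\label{orth}
\sum_\p f_\q(\p)f_{\q'}(\p)=O(\Delta(x))\qquad(\q\neq\q'),
\end{equation}
where $\p$ runs through all $p$-tame primes of norm at most $x$.

Let $Y\subset\cA$ have at least $x^{1-\eta/4}$ elements. Let $Y'$ be the set of $\q\in\cA\sm B$ such that $(\q,\p)$ has type $t$ for fewer than $\#Y/(2p^2)$ primes $\p\in Y$. For $\q\in Y'$ we have $\sum_{\p\in Y}f_\q(\p)\leq-\#Y/(2p^2)$. Cauchy's inequality and (\ref{orth}) give
\[
\Big(\frac{\#Y\,\#Y'}{2p^2}\Big)^2\leq\#Y\sum_\p\Big(\sum_{\q\in Y'}f_\q(\p)\Big)^2\ll\#Y\big(x\,\#Y'+\Delta(x)(\#Y')^2\big).
\]
Since $\#Y/p^4\geq x^{1-\eta/2}$ and $\Delta(x)=o(x^{1-\eta/2})$, it follows that $\#Y'=O(x^{\eta/2})$. Call $\q$ \emph{bad for $Y$} if it lies in $Y'$ for one of the four types.

\emph{Step 3: choice of the primes.} We claim that there are $4m$ distinct primes $\q_i^+,\q_i^-\in\cA\sm B$, $i\in\Z/2m\Z$, with $e(\q_i^\pm)=e_i$, such that for any two distinct ones $\q,\p$ we have
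\begin{equation}\label{pattern}
\lambda_\q(s_\p)\neq0\iff(\q,\p)\in\{(\q_{i+1}^+,\q_i^+),\ (\q_{i+3}^+,\q_i^-)\}\text{ for some }i.
\end{equation}
This is a variant of Labute's circular sets \cite{La}. It prescribes the type of each pair.

We fill the $4m$ positions one at a time and keep a set of candidates for each open position. At the start, the candidates for $\q_i^\pm$ are the primes $\q\in\cA\sm B$ with $e(\q)=e_i$. In each step we pick a candidate $\q$ for the next position which is not bad for any of the other candidate sets. In each of those sets we then retain the primes $\p\neq\q$ for which $(\q,\p)$ has the prescribed type. Throughout the process, the size of every candidate set is
\[
\gg p^{-3/2-u-8m}\,\Li(x)\geq p^{-10m}\,\Li(x)\geq x^{-\eta/5}\,\Li(x).
\]
For large $x$ this exceeds $x^{1-\eta/4}$, whereas only $O(x^{\eta/2})$ primes are bad. So the process can be completed.

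\emph{Step 4: cup-products.} Let $C$ be the set of the $\q_i^\pm$. Since the $e_i$ span and $V_\varnothing=\O_k^\times/p$, we have $V_C=0$. Let $\chi_i$ be the character with coefficient $1$ at $\q_i^+$, $-1$ at $\q_i^-$ and $0$ elsewhere. For $j\neq i$, (\ref{frob}) and (\ref{pattern}) show that
\[
\chi_j(\Frob_{\q_i^+})\neq0\iff j=i+1,\qquad\chi_j(\Frob_{\q_i^-})\neq0\iff j=i+3.
\]
The residues $\pm1,\pm3$ are distinct modulo $2m$, because $m\geq4$. Hence $\chi_i\cup\chi_{i+1}$ has a nonzero component exactly at $\q_i^+$, and $\chi_i\cup\chi_{i+3}$ exactly at $\q_i^-$. If $i\equiv j\bmod2$, then all components of $\chi_i\cup\chi_j$ vanish. Let $W$ be the span of the $\chi_i$ with even $i$, and let $U$ be a complement of $W$ in $H^1(G_C(p))$ which contains the $\chi_i$ with odd $i$. By Lemma~\ref{criterion}, $C$ is a core.
\end{proof}

\section{Fields with many smooth primes}

We call a prime $\q$ of $k$ \emph{smooth} if $N(\q)-1$ has no prime factor greater than $N(\q)^{\eps(k)}$. We need one standard sieve estimate.

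\begin{lemma}\label{tail}
Let $\cB$ be a set of prime numbers with $\sum_{p\in\cB}1/p<\infty$. The upper natural density of the prime numbers $\ell$ with $\ell\equiv1\bmod p$ for some $p\in\cB$, $p>y$, tends to zero as $y\to\infty$.
\end{lemma}

\begin{proof}
Fix $0<\gamma<\frac12$ and count such $\ell\leq t$, for large $t$. By the Brun--Titchmarsh inequality, the $p\leq t^{1-\gamma}$ contribute
\[
\ll\frac{t}{\gamma\log t}\sum_{p\in\cB,\ p>y}\frac1p.
\]
If $p>t^{1-\gamma}$, then $\ell=ap+1$ with $a\leq t^\gamma$. For each $a$, the upper bound sieve (\cite{HR}, Theorem~3.12) gives $O(t/(\varphi(a)\log^2t))$ possibilities for $p$. The sum over $a$ is $O(\gamma t/\log t)$. Now let first $y\to\infty$ and then $\gamma\to0$.
\end{proof}

\begin{theorem}\label{smooththm}
Assume that the set of smooth primes of $k$ does not have Dirichlet density zero. Let $S$ be a finite set of primes, $T$ a set of Dirichlet density one and $\Sigma_0$ a finite set of prime numbers. Then there is a finite set $T_1\subset T$, with no prime above $\Sigma_0$, such that for $S'=S\cup T_1$ and every prime number $p$ one of the following holds:
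\begin{itemize}
\item[\rm(a)] $S'$ is $p$-complete;
\item[\rm(b)] $p\notin\Sigma_0$, $p\nmid2h_kd_k$, and $S'$ contains no $p$-tame prime.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: a reservoir.} The smooth primes in $T$ do not have Dirichlet density zero, hence they have positive upper natural density. So there are $\rho>0$ and a sequence of values $x\to\infty$ for which $T$ contains at least $4\rho\,\Li(x)$ smooth primes of norm at most $x$. From now on, $x$ belongs to this sequence. Choose a finite set $\Sigma\supset\Sigma_0$ which satisfies (\ref{sigma}), contains all $p\leq100$, and is so large that $\sum_{p\notin\Sigma}p^{-5/4}\leq\rho$. We remove $S_\Sigma$ from $T$.

For a set $\cA$ of primes, let $\cA_p$ be its subset of $p$-tame primes. To \emph{prune $\cA$ with exponent $c$} means the following: as long as there is a $p\notin\Sigma$ with $0<\#\cA_p<p^{-c}\Li(x)$, we delete the primes of $\cA_p$ from $\cA$. Each $p$ causes at most one deletion.

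Let $\cA^0(x)$ be obtained from the set of smooth primes in $T$ of norm at most $x$ by pruning with exponent $5/4$. For large $x$ we have $\#\cA^0(x)\geq\rho\,\Li(x)$. By a diagonal argument we pass to a subsequence such that, for each $p\notin\Sigma$, the set $\cA^0(x)_p$ is either empty for all large $x$ or nonempty for all large $x$. Let $\cB$ be the set of $p\notin\Sigma$ of the first kind. The fields $k(\mu_p)$, $p\notin\Sigma$, are linearly disjoint of degree $p-1$ over $k$. So \v Cebotarev's theorem, applied to the finite subsets of $\cB$, gives
\begin{equation}\label{thin}
\prod_{p\in\cB}\Big(1-\frac1{p-1}\Big)\geq\rho,\qquad\text{and hence}\qquad\sum_{p\in\cB}\frac1p<\infty.
\end{equation}

\emph{Step 2: the prime numbers in $\Sigma$.} We answer the requests of Proposition~\ref{finite} by primes $\q\in T$ such that $N(\q)$ is a prime number and no $p\in\cB$ divides $N(\q)(N(\q)-1)$. This is possible for the following reason. If the earlier answers have this property, then the field $F$ of the next request is unramified above $\cB$. So $F$ and the fields $k(\mu_p)$, $p\in\cB$, are linearly disjoint. By (\ref{thin}), the primes with the requested Frobenius which are not $p$-tame for any $p\leq y$ in $\cB$ have density at least $\rho/[F:k]$, for every $y$. By Lemma~\ref{tail}, a set of positive lower density remains when we impose the condition for all $p\in\cB$. Finally, the primes above $\cB$ have Dirichlet density zero by (\ref{thin}).

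We obtain a finite set $T_0\subset T$ such that $S\cup T_0$ is $p$-complete for all $p\in\Sigma$. Let $Z$ be the union of the exceptional sets of the bases involved. It has natural density zero by Lemma~\ref{inertcount}. Let $P$ be the finite set of $p\notin\Sigma$ for which $T_0$ contains a $p$-tame prime. Then $P\cap\cB=\varnothing$.

\emph{Step 3: removing $Z$ from the reservoir.} Let $\cA=\cA(x)$ be obtained from $\cA^0(x)\sm Z$ by pruning with exponent $3/2$. We claim that $\cA_p\neq\varnothing$ for all $p\in P$ if $x$ is large, provided that the set $\Sigma$ is suitably enlarged; to avoid any dependence of $\Sigma$ on $P$, we arrange this by a small modification of Step~1, as follows.

Consider all ways of choosing a subsequence of our sequence and sets $Y(x)$ of $o(\Li(x))$ primes, and let $\cA^Y(x)$ be obtained by pruning with exponent $3/2$ from the set of smooth primes in $T\sm Y(x)$ of norm at most $x$. Pruning yields the largest subset in which every $\cA_p$, $p\notin\Sigma$, is empty or has at least $p^{-3/2}\Li(x)$ elements. So $\cA^Y(x)$ decreases when $Y(x)$ increases, and $\#\cA^Y(x)\geq\rho\,\Li(x)$ for large $x$. Go through the prime numbers $p\notin\Sigma$ in increasing order, starting with $Y(x)=\varnothing$. If it is possible to make $\cA^Y(x)_p$ empty for all $x$ by passing to a further subsequence and enlarging $Y(x)$ by $o(\Li(x))$ primes, do so and put $p$ into $\cB$. Otherwise change nothing. Finally pass to a diagonal sequence, whose $j$-th term $x$ is taken from the $j$-th stage, together with the set $Y(x)$ of that stage, and is so large that $\#Y(x)\leq\Li(x)/j$. We obtain a sequence of values $x$, sets $Y(x)$ of $o(\Li(x))$ primes and a set $\cB$ with two properties:
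\begin{itemize}
\item if $p\in\cB$, then $\cA^Y(x)_p=\varnothing$ for all large $x$;
\item if $p\notin\Sigma\cup\cB$ and $Z$ is any set of natural density zero, then $\cA^{Y\cup Z}(x)_p\neq\varnothing$ for all large $x$.
\end{itemize}
The second holds because otherwise $p$ would have been put into $\cB$ at its stage. The first gives (\ref{thin}) for this set $\cB$, exactly as in Step~1. This $\cB$ depends only on $T$ and $\Sigma$, and it is the one with which we carry out Step~2. With $T_0$, $Z$ and $P$ as there, we define
\[
\cA=\cA^{Y\cup Z}(x),\qquad\Pi=\{p\notin\Sigma\mid\cA_p\neq\varnothing\}.
\]
For large $x$ we then have $P\subset\Pi$ and $\cA\cap Z=\varnothing$, and all primes of $S\cup T_0$ have norm at most $x$. For $p\in\Pi$ we have $p\leq x^\eps$ by smoothness, and $\#\cA_p\geq p^{-3/2}\Li(x)$.

\emph{Step 4: cores and partners for $\Pi$.} By Proposition~\ref{large}\,(ii), each $\cA_p$ with $p\in\Pi$ contains a core $C_p$ for $p$ with at most $16n$ elements. By Corollary~\ref{ihara}, the set $E=\bigcup_{p\in\Pi}E(C_p)$ contains
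\[
O(x^\eps\Delta(x))=o\big(x^{-3\eps/2}\Li(x)\big)
\]
primes of norm at most $x$. Hence, for large $x$, Proposition~\ref{large} applies to $\cA_p\sm E$ for all $p\in\Pi$. Put
\[
S_1=S\cup T_0\cup\bigcup_{p\in\Pi}C_p.
\]
For each $p\in\Pi$ and each $\p\in S_1\cap E(C_p)$, Proposition~\ref{large}\,(i) provides a partner of $\p$ in $\cA_p\sm E$. Let $T_1$ consist of $T_0$, the cores $C_p$ and these partners.

The partners lie outside $E$, so $S'=S\cup T_1$ is $p$-complete for $p\in\Pi$. All primes added to $S\cup T_0$ lie outside $Z$, so $S'$ is $p$-complete for $p\in\Sigma$. If $p\notin\Sigma\cup\Pi$, then there is no $p$-tame prime in $S$ by (\ref{sigma}), none in $T_0$ because $P\subset\Pi$, and none in $\cA$ by the definition of $\Pi$. So (b) holds.
\end{proof}

\section{Proof of Theorems 1--3}

Put $n_0=\lceil2/\eta\rceil$. Call a number field \emph{exceptional} if its degree is less than $n_0$ and its smooth primes have Dirichlet density zero. By Theorem~\ref{thmB}, $\Q$ is not exceptional.

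\begin{lemma}\label{exceptional}
There is a finite Galois extension $L|\Q$ such that the Galois closure of every exceptional field meets $L$ in a field different from $\Q$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of prime numbers given by Theorem~\ref{thmB} for the exponent $\eta/(200n_0)$, and let $\rho>0$ be its density. Let $k$ be exceptional, with Galois closure $\tilde k$. The primes of $k$ above an $\ell\in Q$ which splits completely in $\tilde k$ are smooth, so these $\ell$ have Dirichlet density zero. If $k_1,\ldots,k_j$ are exceptional with linearly disjoint Galois closures, it follows that
\[
\rho\leq\prod_{i=1}^j\Big(1-\frac1{[\tilde k_i:\Q]}\Big)\leq\Big(1-\frac1{n_0!}\Big)^j.
\]
Hence $j$ is bounded. Take such a family with $j\geq0$ maximal, and let $L$ be the compositum of the $\tilde k_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $n\geq n_0$, then $r\eta\geq1$. Under the generalized Riemann hypothesis we can take $\eta=\frac12$, and then $r\eta\geq1$ whenever $\O_k^\times$ is infinite. In both cases the assertion follows from Theorem~\ref{unitthm}, with $\Sigma\supset\Sigma_0$, and Lemma~\ref{complete}.

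Put $D=d_L$, with $L$ as in Lemma~\ref{exceptional}. If $n<n_0$ and $d_k$ is prime to $D$, then no prime number ramifies in $\tilde k\cap L$. Hence $\tilde k\cap L=\Q$, and $k$ is not exceptional. Now the assertion follows from Theorem~\ref{smooththm}, Lemma~\ref{complete} and Lemma~\ref{generic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
An exceptional quadratic field is contained in $L$, so there are only finitely many. Let $k$ be $\Q$ or a non-exceptional imaginary quadratic field, and choose $T_1$ by Theorem~\ref{smooththm}. In case (a) we apply Lemma~\ref{complete}. In case (b) we apply Lemma~\ref{generic}, with $r=1$, to $S'$ and to $S'\sm S_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma~\ref{generic}. Assume (i), and let $S$ and $M$ be disjoint finite sets of primes of $k$. We have to find a finite set $S'\supset S$, disjoint from $M$, such that $X\sm S'$ is a $K(\pi,1)$ for all $p$. Choose $\Sigma$ as in (\ref{sigma}) with $M\subset S_\Sigma$. We show that
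\[
S'=S\cup\bigcup_{\ell\leq x,\ \ell\notin\Sigma}S_\ell
\]
has this property for all large $x$.

Let $p\in\Sigma$. By the proof of Proposition~\ref{finite} and \v Cebotarev's theorem, there is a $p$-base $(K,C)$, independent of $x$, whose support is disjoint from $S_\Sigma$. For large $x$ the support lies in $S'$. Let $\p\in E(C)$ lie above $S'$. By Lemma~\ref{split} and (\ref{rd}), applied over $K$, the number of partners of $\p$ of norm at most $x$ is
\[
\Big(1-\frac1p\Big)\frac{\Li(x)}{[K(\mu_p):K]}+O(\Delta(x)),
\]
uniformly in $\p$. By the first assertion of Corollary~\ref{ihara}, only $O(\Delta(x))$ of them lie in $E(C)$ or above $\Sigma$. The others lie above $S'$. So $S'$ is $p$-complete, and Lemma~\ref{complete} applies.

If $p\notin\Sigma$ and $p\leq x$, then $S_p\subset S'$, and we use \cite{S2}, Proposition~2.3.

Finally, let $p\notin\Sigma$ and $p>x$. If $\q$ lies above an odd $\ell\leq x$, then $N(\q)-1$ divides $(\ell-1)(\ell+1)$, and all its prime factors are at most $x$. So $S'$ contains no $p$-tame prime, and Lemma~\ref{generic} completes the proof.
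\end{proof}

\end{document}
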